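\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\iu}{\mathbf{i}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}

\title{\textbf{Uniform mixing on circulant graphs of prime power order:\\ a complete classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

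\begin{center}\textbf{Abstract}\end{center}
\noindent
We determine all circulant graphs of prime power order on which the continuous-time quantum walk admits uniform mixing. Let $n$ be a prime power, and let $S\subseteq\Zl_n\setminus\{0\}$ with $S=-S$. We prove that $\cay(\Zl_n,S)$ admits uniform mixing if and only if it is $K_2$, $K_3$, $C_4$ or $K_4$. For general $n$, the proportion of connection sets giving uniform mixing tends to zero as the odd part of $n$ grows. Along the way we bound the dimension of the variety of cyclic $n$-roots, and find that it is exactly $p-1$ when $n$ is the square of a prime $p$. The tools are Fourier analysis modulo a prime divisor of $n$, the Galois action on the spectrum, and a theorem of Diaz on algebraic independence.

\section{Introduction}
A continuous-time quantum walk~\cite{fg} on a graph does not converge, but its distribution may be exactly uniform at certain moments. This is called uniform mixing. It occurs on hypercubes~\cite{mr} and on many other Cayley graphs over $\Zl_2^d$, $\Zl_3^d$ and $\Zl_4^d$ (see~\cite{chan,gz}), yet it is much less well understood than perfect state transfer~\cite{cg}. The question of which circulant graphs admit uniform mixing goes back to the work of Ahmadi, Belk, Tamon and Wendler~\cite{abtw}. They found four examples, and to our knowledge no fifth has appeared. We answer the question for every prime power order and every connection set (see Theorem~\ref{main}).

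\subsection{Uniform mixing and cyclic roots}
Let $G$ be a simple graph on $n\geq2$ vertices with adjacency matrix $A$, and write $\iu=\sqrt{-1}$. The walk on $G$ is given by the unitary matrices $U(t):=\exp(\iu tA)$, where $t\in\Rl$.
\begin{defi}
The graph $G$ \emph{admits uniform mixing} at time $t$ if $|U(t)_{u,v}|^2=1/n$ for all vertices $u$ and $v$.
\end{defi}
\noindent In this case $t\neq0$ and $G$ is connected.

For circulant graphs, uniform mixing is governed by a classical system of equations. Call a function $z:\Zl_n\to\Cl^\times$ \emph{perfect} if
\begin{equation}\label{perfect}
\sum_{j\in\Zl_n}\frac{z(j+k)}{z(j)}=0\qquad\text{for every } k\in\Zl_n\setminus\{0\}.
\end{equation}
Let $\mathcal V_n$ be the affine variety of perfect functions with $z(0)=1$. In the coordinates $z(j+1)/z(j)$, it is the variety of \emph{cyclic $n$-roots} of Bj\"orck (see~\cite{bs,haagerup}). Its points with unimodular coordinates correspond to the circulant complex Hadamard matrices with diagonal $1$. Backelin~\cite{backelin} showed that $\dim\mathcal V_n\geq r-1$ whenever $r^2\mid n$. In the opposite direction there is the following result.
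\begin{theorem}[Haagerup~\cite{haagerup}]\label{haag}
If $p$ is a prime, then $\mathcal V_p$ is finite.
\end{theorem}
Zhou~\cite{zhou} recently showed that the support argument behind this theorem fails for every composite $n$.

\subsection{Main results}
A \emph{connection set} is a set $S\subseteq\Zl_n\setminus\{0\}$ with $S=-S$. The \emph{circulant graph} $\cay(\Zl_n,S)$ is the graph on $\Zl_n$ in which $u$ and $v$ are adjacent when $u-v\in S$.

Ahmadi et al.~\cite{abtw} proved that $K_2$, $K_3$, $K_4$ and $C_4$ are the only balanced complete multipartite graphs with uniform mixing, and conjectured that no longer cycle has it. Later work concentrated on the single connection set $\{\pm1\}$. Adamczak et al.~\cite{adamczak} excluded many even cycles. Godsil, Mullin and Roy~\cite{gmr} excluded all even cycles other than $C_4$, and they excluded $C_p$ for primes $p\geq5$ by combining Theorem~\ref{haag} with the Gelfond--Schneider theorem. With the help of Gr\"obner bases, Cao and Zhu~\cite{cz} excluded $C_9$ and $C_{15}$, and Gray, Patel and Young~\cite{gpy} gave another proof for $C_9$. Cao and Zhu raise the case of cycles of prime power length as a problem. They also show that the walk on $C_{p^2}$ comes arbitrarily close to uniform, so that no estimate uniform in $t$ can decide the matter. Our first result treats all $2^{\lfloor n/2\rfloor}$ connection sets of each prime power order $n$.

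\begin{theorem}\label{main}
Let $n\geq2$ be a prime power and let $S\subseteq\Zl_n$ be a connection set. Then $\cay(\Zl_n,S)$ admits uniform mixing if and only if it is one of the following graphs.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The complete graph $K_n$, where $n\in\{2,3,4\}$.
\item The cycle $C_4$.
\end{enumerate}
\end{theorem}

The mixing times of these four graphs are known, and are collected in Table~\ref{times}.
\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccl}
\hline
Order $n$ & Connection set $S$ & Graph & Mixing times\\
\hline
$2$ & $\{1\}$ & $K_2$ & $k\pi/4$ with $k$ odd\\
$3$ & $\{1,2\}$ & $K_3$ & $2k\pi/9$ with $3\nmid k$\\
$4$ & $\{1,3\}$ & $C_4$ & $k\pi/4$ with $k$ odd\\
$4$ & $\{1,2,3\}$ & $K_4$ & $k\pi/4$ with $k$ odd\\
\hline
\end{tabular}
\caption{Uniform mixing on circulant graphs of prime power order ($k\in\Zl$).}
\label{times}
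\end{table}

For orders with several prime divisors we do not obtain a full classification. We can, however, exclude almost all connection sets as soon as the odd part of $n$ is large. Here $\varphi$ is Euler's function.

\begin{theorem}\label{almost}
Suppose that $n$ is divisible by an odd prime power greater than $576$. Then the proportion of connection sets $S\subseteq\Zl_n$ for which $\cay(\Zl_n,S)$ admits uniform mixing is at most $17/\sqrt{\varphi(n)}$.
\end{theorem}

Both theorems rest on an extension of Theorem~\ref{haag} to all $n$ (Theorem~\ref{rigid}). It has the following consequence, which shows that Backelin's bound is exact for squares of primes. The case $n=9$ was obtained by Faug\`ere~\cite{faugere} by computer.

\begin{theorem}\label{dimension}
Let $p$ be a prime, and let $q>1$ be a power of $p$ dividing $n$. Then
\[
\dim\mathcal V_n\leq\frac np+\frac nq-2.
\]
Moreover, $\dim\mathcal V_{p^2}=p-1$ for every prime $p$.
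\end{theorem}

A related argument appears in the work of Bhakta, Bhattacharjya and Cao~\cite{bbc} on perfect state transfer in Grover walks on dihedral Cayley graphs. They use the arithmetic of Fourier coefficients at a prime $p\mid n$ to force a function of small range to be constant on the cosets of the subgroup of order $p$ in $\Zl_n$ \cite[Lemma~4.4]{bbc}, and they combine this with the Galois symmetry of the spectrum. Our proof has similar ingredients. Since the numbers in our problem need not be algebraic, we first pass to their leading terms at a valuation, much as Haagerup passes to a limit in~\cite{haagerup}. Many Fourier coefficients of the leading terms vanish, and reduction at $p$ then forces these terms to fill a large part of some coset.

Section~2 contains this inequality for cosets (Lemma~\ref{uncertainty}) and describes the rational span of the eigenvalues (Lemma~\ref{module}). Section~3 derives necessary conditions for uniform mixing, chiefly an upper bound on a transcendence degree (Corollary~\ref{upper}). In Section~4 we compare it with a lower bound and deduce the three theorems.

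\section{Spectral analysis of circulant graphs}
Throughout, $p$ is a prime and $q>1$ is a power of $p$ dividing $n$. We put $\omega_r=\exp(2\pi\iu/r)$ and $\omega=\omega_n$.

\subsection{Fourier transform and cosets}
Let $\mathbb F$ be a field containing $\Ql(\omega)$. The Fourier transform of $x:\Zl_n\to\mathbb F$ is
\[
\widehat x(h)=\sum_{j\in\Zl_n}x(j)\omega^{hj}\qquad(h\in\Zl_n).
\]
For $s\mid n$, let $H_s$ be the subgroup of order $s$ in $\Zl_n$. For $M\subseteq\Zl_n$, define
\[
w_s(M)=\max_{c\in\Zl_n}|M\cap(c+H_s)|,
\]
and write $w_s(x)$ for $w_s(\supp x)$. When $n=p$, the next lemma is the uncertainty principle of~\cite{tao}. The proof extends Frenkel's proof of Chebotar\"ev's theorem~\cite{frenkel}.

\begin{lemma}\label{uncertainty}
If $x:\Zl_n\to\mathbb F$ is not identically zero, then
\[
\frac{w_p(x)}p+\frac{w_q(\widehat x)}q>1.
\]
\end{lemma}
\begin{proof}
By Chevalley's extension theorem \cite[Section~3.1]{ep}, the $p$-adic valuation of $\Ql$ extends to $\mathbb F$. Let $\mathcal O$ be its valuation ring, and let a bar denote reduction to the residue field, which has characteristic $p$. After scaling $x$, we may assume that $P(X):=\sum_{j=0}^{n-1}x(j)X^j$ lies in $\mathcal O[X]$ and that $\overline P\neq0$.

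Put $m=n/q$ and $b=w_q(\widehat x)$. In each of the $m$ cosets of $H_q$, choose $q-b$ elements $h$ with $P(\omega^h)=\widehat x(h)=0$. The product of the factors $X-\omega^h$ over all chosen $h$ is monic, so it divides $P$ in $\mathcal O[X]$. Since $\omega^m$ has order $q$, we have $\overline\omega^{\,m}=1$. Thus $\overline\omega^{\,h}$ depends only on the coset $h+H_q$, and $\overline P$ is divisible by $R^{q-b}$, where $R=\prod_{h=0}^{m-1}(X-\overline\omega^{\,h})$. Moreover, $R^q=X^n-1=(X^m-1)^q$, which gives $R=X^m-1$.

Let $k=\lfloor p(q-b)/q\rfloor$. Then $\overline P$ is divisible by $R^{kq/p}=(X^{n/p}-1)^k$. Every polynomial has a unique expression $\sum_{c=0}^{n/p-1}X^cP_c(X^{n/p})$. For $\overline P$, it follows that each $P_c(Y)$ has degree less than $p$ and is divisible by $(Y-1)^k$. Choose $c$ with $P_c\neq0$, and write $P_c(Y)=\sum_{i=0}^{p-1}a_iY^i$. Applying $(Y\,d/dY)^r$ and setting $Y=1$, we obtain
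\[
\sum_{i=0}^{p-1}a_i\,i^r=0\qquad\text{for }0\leq r<k.
\]
The elements $0,\ldots,p-1$ are distinct in the residue field. By the Vandermonde determinant, at least $k+1$ of the $a_i$ are nonzero. As $a_i$ is the reduction of $x(c+in/p)$, we conclude that $w_p(x)\geq k+1>p(q-b)/q$.
\end{proof}

The following observation gives an inequality in the other direction.

\begin{lemma}\label{count}
Let $\alpha<\beta$ be elements of a totally ordered abelian group $\Gamma$, and let $f:\Zl_n\to\Gamma$ satisfy $\alpha\leq f\leq\beta$. If $f$ has the same sum on all cosets of $H_s$, then $w_s(f^{-1}(\alpha))+w_s(f^{-1}(\beta))\leq s$.
\end{lemma}
\begin{proof}
Put $a=w_s(f^{-1}(\alpha))$ and $b=w_s(f^{-1}(\beta))$. The common sum is at most $a\alpha+(s-a)\beta$ and at least $b\beta+(s-b)\alpha$. Subtraction gives $(s-a-b)(\beta-\alpha)\geq0$.
\end{proof}

\subsection{\boldmath Eigenvalues of $\cay(\Zl_n,S)$ and their span}
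The vector $(\omega^{ju})_{u\in\Zl_n}$ is an eigenvector of $\cay(\Zl_n,S)$ with eigenvalue
\[
\lambda_j=\sum_{s\in S}\omega^{js}=\lambda_{-j}.
\]
If the graph is connected, then $S$ generates $\Zl_n$, so $\lambda_j=|S|$ only for $j=0$. Since $\lambda_j=-|S|$ implies $\lambda_{2j}=|S|$, we then also have
\begin{equation}\label{strict}
|\lambda_j|<|S|\qquad\text{whenever } 2j\neq0.
\end{equation}
We use the notation
\[
K=\Ql(\omega)\cap\Rl,\qquad K'=\Ql(\omega^p)\cap\Rl,\qquad \Lambda=\operatorname{span}_\Ql\{\lambda_j:j\in\Zl_n\}\subseteq K.
\]
For $a\in\Zl_n^\times$, let $\sigma_a$ be the automorphism of $\Ql(\omega)$ with $\sigma_a(\omega)=\omega^a$. Then $\sigma_a(\lambda_j)=\lambda_{aj}$, so $\Lambda$ is stable under $\gal(K/\Ql)$. Summing geometric series, we also find that
\begin{equation}\label{cosetsum}
\sum_{j\in c+H_p}\lambda_j=p\sum_{s\in S,\ p\mid s}\omega^{cs}\in K'\qquad\text{for each }c\in\Zl_n.
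\end{equation}

Now let $n=p^e\geq8$ with $e\geq2$. Then $\gal(K/\Ql)$ is cyclic of order $\varphi(n)/2$, and $[K:K']=p$. Let $F$ be the largest subfield of $K$ whose degree $D$ over $\Ql$ is a power of $p$. Explicitly,
\begin{equation}\label{degrees}
\begin{aligned}
D&=p^{e-1}\quad\text{and}\quad [K':\Ql]=\tfrac12(p-1)p^{e-2}<D/2&&\text{if $p$ is odd},\\
D&=2^{e-2},\quad F=K\quad\text{and}\quad [K':\Ql]=D/2&&\text{if $p=2$}.
\end{aligned}
\end{equation}
The space $\Lambda$ depends on $S$ and need not be closed under multiplication. The next lemma shows that, modulo $K'$, it is either zero or contains a multiple of the field $F$.

\begin{lemma}\label{module}
Let $n=p^e\geq8$ with $e\geq2$. If $\Lambda\not\subseteq K'$, then $\gamma F\subseteq\Lambda+K'$ for some nonzero $\gamma\in K$.
\end{lemma}
\begin{proof}
Let $L$ and $F'$ be the subfields of $K$ of degrees $r:=[K:\Ql]/D$ and $D/p$, respectively. Since $p\nmid r$, multiplication identifies $L\otimes_\Ql F$ with $K$. It identifies $L\otimes_\Ql F'$ with the unique subfield of index $p$, namely $K'$.

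Let $\sigma$ generate $\gal(K/\Ql)$, and let $\Phi_k$ denote the $k$th cyclotomic polynomial. By the normal basis theorem, $\sigma$ has characteristic polynomial $X^k-1$ on a subfield of degree $k$. Hence $L=\bigoplus_{k\mid r}L_k$, where $\sigma$ acts on $L_k$ with characteristic polynomial $\Phi_k$. On $F/F'$ it acts with characteristic polynomial $(X^D-1)/(X^{D/p}-1)=\Phi_D$. Therefore
\[
K/K'=\bigoplus_{k\mid r}L_k\otimes_\Ql(F/F').
\]
As $\gcd(k,D)=1$, the characteristic polynomial of $\sigma$ on the summand indexed by $k$ is $\Phi_{kD}$. These polynomials are distinct and irreducible over $\Ql$. Thus every $\sigma$-stable subspace of $K/K'$ is a sum of some of the summands. In particular, the nonzero subspace $(\Lambda+K')/K'$ contains $L_k\otimes_\Ql(F/F')$ for some $k$, and any nonzero $\gamma\in L_k$ has the required property.
\end{proof}

\section{Necessary conditions for uniform mixing}
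For $z:\Zl_n\to\Cl^\times$, let $z^{-1}$ be the function $j\mapsto1/z(j)$. We have
\[
\widehat z(h)\,\widehat{z^{-1}}(-h)=\sum_{k\in\Zl_n}\omega^{hk}\sum_{j\in\Zl_n}\frac{z(j+k)}{z(j)}.
\]
By Fourier inversion, $z$ is perfect if and only if
\begin{equation}\label{dual}
\widehat z(h)\,\widehat{z^{-1}}(-h)=n\qquad\text{for every }h\in\Zl_n.
\end{equation}
This gives a standard criterion (compare~\cite{cz,gmr}).

\begin{lemma}\label{criterion}
The graph $\cay(\Zl_n,S)$ admits uniform mixing at time $t$ if and only if the function $z(j)=\exp(\iu t\lambda_j)$ is perfect.
\end{lemma}
\begin{proof}
The spectral decomposition gives $U(t)_{u,v}=\widehat z(u-v)/n$. Since $|z(j)|=1$ for all $j$, the left side of \eqref{dual} equals $|\widehat z(h)|^2$.
\end{proof}

\begin{lemma}\label{primitive}
Let $n=p^e\geq8$ with $e\geq2$. If $\cay(\Zl_n,S)$ admits uniform mixing, then $\lambda_1\notin K'$.
\end{lemma}
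\begin{proof}
Suppose that $\lambda_1\in K'$. For $p\nmid j$, the automorphisms $\sigma_j$ and $\sigma_{j+n/p}$ agree on $\omega^p$, so $\lambda_{j+n/p}=\lambda_j$. Consider \eqref{perfect} with $k=n/p$ and with $z$ as in Lemma~\ref{criterion}. All $n$ terms have modulus $1$, and the $n-n/p$ terms with $p\nmid j$ equal $1$. If $p=2$, then the term with the even index $j=-n/4$ also equals $1$, because $\lambda_{n/4}=\lambda_{-n/4}$. In every case more than half of the terms equal $1$, so the sum cannot vanish.
\end{proof}

From now on, a \emph{valuation} means a Krull valuation $v:\Cl^\times\to\Gamma$ that is trivial on $\Ql$, where $\Gamma=v(\Cl^\times)$. The ordered group $\Gamma$ is divisible, and hence a vector space over $\Ql$. Such a valuation is trivial on all algebraic numbers, so its residue field contains $\Ql(\omega)$. Extending the $\xi$-adic valuation of $E(\xi)$ to $\Cl$ by Chevalley's theorem gives the following fact.

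\begin{lemma}[{see \cite[Section~3.1]{ep}}]\label{chevalley}
Let $E$ be a subfield of $\Cl$, and let $\xi\in\Cl$ be transcendental over $E$. Then some valuation $v$ is trivial on $E$ and satisfies $v(\xi)>0$.
\end{lemma}

Note that $\widehat z$ has no zeros when $z$ is perfect, by \eqref{dual}.

\begin{lemma}\label{leading}
Let $z$ be perfect, let $v$ be a valuation, and put $f=v\circ z$ and $g=v\circ\widehat z$. Suppose that $f$ is not constant, and let $M_-$ and $M_+$ be the sets on which it attains its minimum and its maximum.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $M_+$ has at least two elements.
\item If $g$ has the same sum on all cosets of $H_q$, then $w_p(M_-)+w_p(M_+)>p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=\min f$ and $\beta=\max f$, and choose $j_-\in M_-$ and $j_+\in M_+$.

(i) Suppose that $M_+=\{j_+\}$, and take $k=j_--j_+\neq0$ in \eqref{perfect}. The term with $j=j_+$ has valuation $\alpha-\beta$, and all other terms have larger valuation. So the sum is nonzero, a contradiction.

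(ii) Let $x(j)$ and $y(j)$ be the residues of $z(j)/z(j_-)$ and $z(j_+)/z(j)$, respectively. Then $\supp x=M_-$ and $\supp y=M_+$. The number $\widehat z(h)/z(j_-)$ lies in the valuation ring and has residue $\widehat x(h)$. Hence $g(h)\geq\alpha$, with equality exactly when $\widehat x(h)\neq0$. Likewise, the number $z(j_+)\widehat{z^{-1}}(-h)$ lies in the valuation ring and has residue $\widehat y(-h)$. By \eqref{dual}, its valuation is $\beta-g(h)$. Hence $g(h)\leq\beta$, with equality exactly when $\widehat y(-h)\neq0$.

Negation permutes the cosets of $H_q$, so Lemma~\ref{count}, applied to $g$, gives $w_q(\widehat x)+w_q(\widehat y)\leq q$. Adding the inequalities of Lemma~\ref{uncertainty} for $x$ and $y$, we obtain
\[
\frac{w_p(M_-)+w_p(M_+)}p>2-\frac{w_q(\widehat x)+w_q(\widehat y)}q\geq1.\qedhere
\]
\end{proof}

\begin{theorem}\label{rigid}
Let $z:\Zl_n\to\Cl^\times$ be perfect. For $c\in\Zl_n$, put
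\[
A_c=\prod_{j\in c+H_p}z(j)\qquad\text{and}\qquad B_c=\prod_{h\in c+H_q}\widehat z(h).
\]
Then each ratio $z(j)/z(0)$ is algebraic over the field $E=\Ql(A_c/A_0,\ B_c/B_0:c\in\Zl_n)$.
\end{theorem}
\begin{proof}
Otherwise Lemma~\ref{chevalley} provides a valuation $v$, trivial on $E$, for which $f=v\circ z$ is not constant. Since $v(B_c)=v(B_0)$ for all $c$, Lemma~\ref{leading}(ii) gives $w_p(M_-)+w_p(M_+)>p$. Since $v(A_c)=v(A_0)$ for all $c$, the function $f$ has the same sum on all cosets of $H_p$. This contradicts Lemma~\ref{count}.
\end{proof}

Fix a real number $t\neq0$, and put $\chi(\gamma)=\exp(\iu t\gamma)$ for $\gamma\in K$. For a $\Ql$-subspace $W$ of $K$, let $\td(W)$ be the transcendence degree of $\Ql(\chi(W))$ over $\Ql$. If $\gamma_1,\ldots,\gamma_r$ span $W$, then every element of $\chi(W)$ is algebraic over $\Ql(\chi(\gamma_1),\ldots,\chi(\gamma_r))$. Consequently,
\begin{equation}\label{tdbasic}
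\td(W)\leq\dim W,\qquad\text{and}\qquad \td(W')\leq\td(W)\leq\td(W')+\dim(W/W')\quad\text{for }W'\subseteq W.
\end{equation}

\begin{corollary}\label{upper}
If $\cay(\Zl_n,S)$ admits uniform mixing at time $t$, then
\[
\td(\Lambda+K')\leq\td(K')+\left\lfloor\frac n{2q}\right\rfloor.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{rigid} to $z(j)=\chi(\lambda_j)$. By \eqref{cosetsum}, each $A_c$ lies in $\chi(K')$. The number $B_c$ depends only on $c$ modulo $n/q$, and $B_{-c}=B_c$ because $z$ is even. So the ratios $B_c/B_0$ take at most $\lfloor n/(2q)\rfloor$ values other than $1$. Each $\chi(\lambda_j-\lambda_0)$ is algebraic over the field generated by these values and $\chi(K')$. Since $\lambda_0=|S|\in K'$, the differences $\lambda_j-\lambda_0$ together with $K'$ span $\Lambda+K'$.
\end{proof}

\section{Complete classification of uniform mixing}
We need two results from transcendental number theory.

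\begin{lemma}[{Gelfond--Schneider; see \cite[Chapter~10]{niven}}]\label{gs}
Let $y\in\Cl^\times$, and let $\beta$ be an irrational algebraic number. Then $\exp(y)$ and $\exp(\beta y)$ are not both algebraic.
\end{lemma}

\begin{theorem}[Diaz~\cite{diaz}; see also~\cite{waldschmidt}]\label{diaz}
Let $y\in\Cl^\times$, and let $\beta$ be an algebraic number of degree $D\geq2$. Then the field generated by $\exp(y),\exp(\beta y),\ldots,\exp(\beta^{D-1}y)$ has transcendence degree at least $\lfloor(D+1)/2\rfloor$ over $\Ql$.
\end{theorem}

No assumption on $\exp(y)$ is made here. Diaz's general theorem, which sharpens work of Philippon~\cite{philippon}, concerns two $\Ql$-linearly independent families $x_1,\ldots,x_r$ and $y_1,\ldots,y_s$ with $s\geq2$, each satisfying a mild measure of linear independence. It bounds the transcendence degree of $\Ql(x_i,\exp(x_iy_j))$ from below by $\lfloor(rs+r)/(r+s)\rfloor$. Theorem~\ref{diaz} is the case $r=s=D$, $x_i=\beta^{i-1}$, $y_j=\beta^{j-1}y$, where the required measures follow from Liouville's inequality.

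\begin{corollary}\label{lower}
If $F$ is a subfield of $K$ of degree $D\geq2$ and $\gamma\in K$ is nonzero, then $\td(\gamma F)\geq D/2$.
\end{corollary}
\begin{proof}
Write $F=\Ql(\beta)$ and take $y=\iu t\gamma$ in Theorem~\ref{diaz}.
\end{proof}

\subsection{Reduction to powers of two}
For prime order, we adapt the argument that Godsil, Mullin and Roy~\cite{gmr} gave for cycles.

\begin{lemma}\label{prime}
No circulant graph of prime order $p\geq5$ admits uniform mixing.
\end{lemma}
\begin{proof}
Suppose that uniform mixing occurs at time $t$. By Theorem~\ref{rigid} with $n=q=p$, all the numbers $\chi(\lambda_j-\lambda_0)$ are algebraic. Since $\sum_j(\lambda_0-\lambda_j)=p|S|$ is a positive integer, $\chi(1)$ is algebraic, and therefore so is $\chi(\lambda_1)$. By Lemma~\ref{gs}, $\lambda_1$ is rational. Hence $\lambda_j=\sigma_j(\lambda_1)=\lambda_1$ for all $j\neq0$. In \eqref{perfect} with $k=1$, there are now $p-2\geq3$ terms equal to $1$ and two further terms of modulus $1$. This contradicts Lemma~\ref{criterion}.
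\end{proof}

\begin{lemma}\label{odd}
Let $p$ be odd and $e\geq2$. No circulant graph of order $n=p^e$ admits uniform mixing.
\end{lemma}
\begin{proof}
Suppose that uniform mixing occurs at time $t$, and let $F$ and $D$ be as in \eqref{degrees}. By Lemmas~\ref{primitive} and~\ref{module}, we have $\gamma F\subseteq\Lambda+K'$ for some $\gamma\neq0$. Corollary~\ref{lower} and Corollary~\ref{upper}, with $q=n$, give
\begin{equation}\label{chain}
D/2\leq\td(\gamma F)\leq\td(\Lambda+K')\leq\td(K')\leq[K':\Ql].
\end{equation}
This contradicts \eqref{degrees}.
\end{proof}

\subsection{Circulant graphs whose order is a power of two}
When $p=2$, the two ends of \eqref{chain} coincide. This equality allows us to prescribe a valuation on $\chi(K')$, and we choose the one given by the trace.

\begin{lemma}\label{two}
Let $e\geq3$. No circulant graph of order $n=2^e$ admits uniform mixing.
\end{lemma}
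\begin{proof}
Suppose that $\cay(\Zl_n,S)$ admits uniform mixing at time $t$. The graph is connected, so $|S|\geq2$. The derivation of \eqref{chain} is valid for $p=2$, and with \eqref{degrees} it gives $\td(K')=[K':\Ql]$.

Define a $\Ql$-linear map $T:\Ql(\omega)\to\Ql$ by $T(\gamma)=\varphi(n)^{-1}\sum_{a\in\Zl_n^\times}\sigma_a(\gamma)$. Choose a basis $1,\gamma_2,\ldots,\gamma_r$ of $K'$ with $T(\gamma_i)=0$ for $2\leq i\leq r$. Since $\td(K')=r$, the numbers $\chi(1),\chi(\gamma_2),\ldots,\chi(\gamma_r)$ are algebraically independent. By Lemma~\ref{chevalley}, there is a valuation $v$ with $v(\chi(\gamma_i))=0$ for $2\leq i\leq r$ and $\varepsilon:=v(\chi(1))>0$. The map $v\circ\chi$ is additive, hence $\Ql$-linear, and so
\begin{equation}\label{trace}
v(\chi(\gamma))=T(\gamma)\,\varepsilon\qquad\text{for }\gamma\in K'.
\end{equation}
Put $f(j)=v(\chi(\lambda_j))$. The cosets $\{j,j+n/2\}$ of $H_2$ are of three types.
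\begin{enumerate}[label=(\alph*)]
\item The coset $\{0,n/2\}$. Here $f(0)=|S|\varepsilon$ and $f(n/2)=\lambda_{n/2}\,\varepsilon<|S|\varepsilon$. In particular, $f$ is not constant.
\item The other cosets with $j$ even. Here $\lambda_j\in K'$, and \eqref{strict} applies to all its conjugates $\lambda_{aj}$. By \eqref{trace}, both values of $f$ on the coset lie strictly between $-|S|\varepsilon$ and $|S|\varepsilon$.
\item The cosets with $j$ odd. For $s\neq0$, we have $T(\omega^{js})=-1$ if $s=n/2$, and $T(\omega^{js})=0$ otherwise. By \eqref{cosetsum} and \eqref{trace}, the average of $f$ on the coset is $0$ or $-\varepsilon$.
\end{enumerate}
Let $\alpha=\min f$ and $\beta=\max f$, and let $M_-$ and $M_+$ be as in Lemma~\ref{leading}. By (a) and (b), we have $\beta\geq|S|\varepsilon$, and $M_+$ contains no nonzero even element. By Lemma~\ref{leading}(i), it therefore contains an odd element $j$. Then (c) gives
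\[
\alpha\leq f(j+n/2)\leq-\beta\leq-|S|\varepsilon.
\]
It follows that no coset of $H_2$ is contained in $M_-$ or in $M_+$. Indeed, in type (a) the two values differ. In type (b) they lie strictly between $\alpha$ and $\beta$. In type (c) their average does so, because $|S|\geq2$. Thus $w_2(M_-)+w_2(M_+)=2$.

Now apply Lemma~\ref{leading}(ii) with $q=n$. Its hypothesis holds, as $H_n$ has only one coset. We obtain $w_2(M_-)+w_2(M_+)>2$, a contradiction.
\end{proof}

\subsection{Graphs admitting uniform mixing}
The four examples are those of~\cite{abtw}. We include the short computation of their mixing times.

\begin{lemma}\label{examples}
Each graph in Table~\ref{times} admits uniform mixing exactly at the times listed there.
\end{lemma}
\begin{proof}
For $K_n$, every off-diagonal entry of $U(t)$ has modulus $(2/n)|\sin(nt/2)|$. As $U(t)$ is unitary, uniform mixing is equivalent to $\sin^2(nt/2)=n/4$. For $n=2,3,4$, the solutions are the listed times. The graph $C_4$ is the Cartesian square of $K_2$, so its matrix $U(t)$ is the Kronecker square of that of $K_2$. Hence these two graphs have the same mixing times.
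\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
By Lemmas~\ref{prime}, \ref{odd} and~\ref{two}, uniform mixing forces $n\leq4$. The connected circulant graphs of orders $2$, $3$ and $4$ are $K_2$, $K_3$, $C_4$ and $K_4$. All of them admit uniform mixing by Lemma~\ref{examples}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{almost}}]
Let $q=p^e>576$ be the largest odd prime power dividing $n$. Put $d=[K:\Ql]=\varphi(n)/2$ and $\kappa=d-\dim\Lambda$. We first show that uniform mixing implies $\kappa\geq d/12$.

The degree $[K:K']$ equals $p$ if $e\geq2$, and is at least $(q-1)/2$ if $e=1$. Hence $[K':\Ql]\leq d/3$. All prime divisors of $n$ are at most $q$, so
\[
\frac n{\varphi(n)}\leq2\prod_{\substack{3\leq k\leq q\\ k\text{ odd}}}\frac k{k-1}\leq2\prod_{\substack{3\leq k\leq q\\ k\text{ odd}}}\sqrt{\frac k{k-2}}=2\sqrt q.
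\]
Therefore $n/(2q)\leq2d/\sqrt q\leq d/12$. If uniform mixing occurs at time $t$, then Corollary~\ref{lower}, \eqref{tdbasic} and Corollary~\ref{upper} give
\[
\frac d2\leq\td(K)\leq\kappa+\td(\Lambda+K')\leq\kappa+\frac d3+\frac d{12},
\]
that is, $\kappa\geq d/12$.

Next we estimate $\kappa$ for a uniformly random connection set. For each of the $d$ even Dirichlet characters $\psi$ modulo $n$, put
\[
\pi_\psi(\gamma)=\sum_{a\in\Zl_n^\times}\overline{\psi(a)}\,\sigma_a(\gamma)\qquad(\gamma\in\Ql(\omega)).
\]
Then $\pi_\psi\circ\sigma_b=\psi(b)\pi_\psi$. Since $\Lambda$ is Galois stable, the nonzero restrictions $\pi_\psi|_\Lambda$ are eigenvectors for distinct characters. They are therefore linearly independent in $\operatorname{Hom}_\Ql(\Lambda,\Cl)$, a complex vector space of dimension $\dim\Lambda$. Thus $\kappa$ is at most the number of $\psi$ with $\pi_\psi(\Lambda)=0$.

Fix $\psi$, and let $c$ be its conductor. We have $\pi_\psi(\lambda_{n/c})=\sum_{s\in S}\pi_\psi(\omega_c^s)$. Each of the $d$ pairs $\{s,-s\}\subseteq\Zl_n^\times$, if it lies in $S$, contributes $2\psi(s)\pi_\psi(\omega_c)$. This is nonzero, because $\pi_\psi(\omega_c)$ is $\varphi(n)/\varphi(c)$ times the Gauss sum of a primitive character. By Erd\H{o}s's form of the Littlewood--Offord lemma~\cite{erdos}, at most $\binom d{\lfloor d/2\rfloor}\leq2^d/\sqrt d$ of the $2^d$ subset sums of $d$ nonzero real numbers take a given value. A generic projection $\Cl\to\Rl$ extends this to complex numbers. Conditioning on $S\setminus\Zl_n^\times$, we see that $\pi_\psi(\lambda_{n/c})=0$ with probability at most $1/\sqrt d$.

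Hence the expected value of $\kappa$ is at most $\sqrt d$. By Markov's inequality, $\kappa\geq d/12$ holds with probability at most $12/\sqrt d\leq17/\sqrt{\varphi(n)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{dimension}}]
The variety $\mathcal V_n$ is defined over $\Ql$, so its dimension is the largest transcendence degree of a field $\Ql(z(j):j\in\Zl_n)$ with $z\in\mathcal V_n$. The field $E$ in Theorem~\ref{rigid} is generated by $(n/p-1)+(n/q-1)$ elements. This proves the inequality.

For $n=q=p^2$, it reads $\dim\mathcal V_n\leq p-1$. The reverse inequality is due to Backelin~\cite{backelin}, and can be checked as follows. Let $c_0=1$, let $c_1,\ldots,c_{p-1}\in\Cl^\times$ be arbitrary, and put $z(a+pb)=c_a\omega_p^{ab}$ for $0\leq a,b<p$. Given $h\in\Zl_n$, let $a\in\{0,\ldots,p-1\}$ satisfy $a\equiv-h\pmod p$. Then
\[
\widehat z(h)=p\,c_a\omega^{ha}\qquad\text{and}\qquad\widehat{z^{-1}}(-h)=p\,c_a^{-1}\omega^{-ha}.
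\]
So \eqref{dual} holds, and $\mathcal V_{p^2}$ contains a copy of $(\Cl^\times)^{p-1}$.
\end{proof}

\end{document}
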